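\documentclass{amsart}
\usepackage{amssymb,mathtools,mathbbol}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathsf{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UM}{\mathrm{U}(\M)}
\newcommand{\UMsh}{\mathrm{U}(\M_{sh})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\oN}{\overline{\mathrm{N}}}
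\newcommand{\CS}{\mathrm{CS}}
\newcommand{\EZ}{\mathrm{EZ}}
\newcommand{\cs}{\mathfrak{cs}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gs}{\mathbb{\Delta}}
\newcommand{\gc}{\mathbb{I}}

\title[The Cartan--Serre map and $E_\infty$-structures]{A short proof that the Cartan--Serre map preserves $E_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufmann and Medina-Mardones extended the Serre product of cubical cochains to an explicit $E_\infty$-structure and compared it with the simplicial one through the Cartan--Serre map.
We give a short proof of their comparison theorem.
It uses that a simplex is a cone, and that the relevant operations are generated by a contracting homotopy.
The theorem is obtained for an $E_\infty$-operad containing theirs, with a necessary correction to the normalization of chains.
\end{abstract}

\maketitle

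\section{Introduction}

Serre related cubical and simplicial singular cohomology by collapsing the cube onto the simplex \cite[p.~442]{Ser51}, using a map that Eilenberg and Mac Lane credit to Cartan \cite[p.~199]{EM53}.
It is classical that the two theories have the same cup product \cite{Mac54}.
On cochains this product is the first layer of an $E_\infty$-structure, made explicit for simplices by McClure--Smith \cite{MS03} and Berger--Fresse \cite{BF04}.
Medina-Mardones \cite{Med20} generated such a structure from a counit, a coproduct and a product of degree one, which together define an action of a prop $\M$.

Kaufmann and Medina-Mardones \cite{KM22} let the same prop act on the chains of cubes.
Their main theorem says that the Cartan--Serre map respects the operations in a suboperad $\UMsh$, generated by shuffle graphs, of the operad $\UM$ underlying $\M$.
Their proof evaluates the map on all faces of the cube, orders the factors of the iterated diagonal, and treats products through three claims, each divided into cases according to the positions of certain coordinates.

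We replace this analysis by two inductions.
Viewing the simplex as a cone gives a recursion for the Cartan--Serre map, and the one identity needed for products then has two cases, both read off from the first coordinate (Lemma~\ref{l:product}).
Next, the operations respected by the map are closed under the homotopy that contracts $\UM$ (Theorem~\ref{t:local}).
This homotopy generates a suboperad $\cO \subseteq \UM$ which is $E_\infty$ and contains $\UMsh$.
No iterated product or coproduct has to be evaluated.

To state the result, let $\cU Y$ be the cubical set of cubes in a simplicial set $Y$.
We write $\rC$ for unnormalized chains, $\rN$ for chains modulo degeneracies, and $\oN$ for cubical chains modulo degeneracies and connections.

\begin{theorem*}
For every simplicial set $Y$, the Cartan--Serre map gives a natural commutative square of quasi-isomorphisms of $\cO$-coalgebras, and hence of $\UMsh$-coalgebras,
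\begin{equation}\label{e:square}
\begin{tikzcd}
\rC(Y) \arrow[r, "\CS_Y"] \arrow[d, two heads] & \rN(\cU Y) \arrow[d, two heads] \\
\rN(Y) \arrow[r] & \oN(\cU Y).
\end{tikzcd}
\end{equation}
\end{theorem*}

This is Theorem~\ref{t:main}.
In \cite{KM22} the map is written as $\rN(Y) \to \rN(\cU Y)$, and this needs correcting, because a degenerate simplex can be sent to a non-degenerate cube.
In fact, over $\mathbb Z$ there is no natural coalgebra map between these two complexes (Proposition~\ref{p:no-go}).
The two rows of \eqref{e:square} are the two ways of making the normalizations match.
We also obtain the two applications given in \cite{KM22}, as Corollaries~\ref{c:zigzag} and \ref{c:spaces}.

\begin{corollary*}
The chains of a cubical set and of its triangulation are naturally quasi-isomorphic $E_\infty$-coalgebras.
\end{corollary*}

\begin{corollary*}
For any space, the Cartan--Serre map from simplicial to cubical singular chains is a quasi-isomorphism of $E_\infty$-coalgebras.
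\end{corollary*}

Several ingredients come from earlier work.
The cubical product, and the idea of multiplying only faces that are in order, are from \cite{KM22}, although no result of that paper is used in our proofs.
The tensor product of $\M$-bialgebras, and its use for cubes with connections, appear in \cite{Med21, MR21}.
Our homotopy is the mirror image of the one in \cite{Med20}, and building chain operations recursively from contractions is the theme of Brumfiel and Morgan \cite{BM23}.
The acyclicity of connections is due to Barcelo, Greene, Jarrah and Welker \cite{BGJW21}.

\begin{remark*}
All our chain complexes are free and non-negatively graded, so their quasi-isomorphisms are homotopy equivalences.
Dualizing therefore gives the corresponding statements for cochains and $E_\infty$-algebras.
\end{remark*}

\section*{Outline}

Sections~\ref{s:conventions} and \ref{s:props} fix notation and recall $\M$ with its action on simplices.
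Section~\ref{s:cubes} constructs the action on cubes.
Section~\ref{s:cs} contains the comparison, whose core is \S\ref{ss:preservation}.
We end with a question in Section~\ref{s:future}.

\section{Conventions and preliminaries}\label{s:conventions}

\subsection{Chain complexes}

We work with homologically graded complexes over a commutative ring $\kk$ and use the Koszul sign rule.
The degree of $x$ is $|x|$.
Coproducts are written $\Delta x = \sum x' \ot x''$.

\subsection{Acyclic models}\label{ss:models}

We use the theorem of \cite{EM53} in the following form.
Let $F$ and $G$ be functors from a category to augmented, non-negatively graded chain complexes, and fix a set of objects called models.
Suppose that each $F_n$ and each $G_n$ is a retract of $\kk\{\Hom(M,-)\}$ for some model $M$.
Suppose also that the augmentations of $F(M)$ and $G(M)$ are quasi-isomorphisms for all models $M$.
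Then every natural chain map $F \to G$ preserving augmentations is a homotopy equivalence.

\section{Operads, props and \texorpdfstring{$E_\infty$}{E-infinity}-structures}\label{s:props}

\subsection{The prop \texorpdfstring{$\M$}{M}}\label{ss:prop}

The prop $\M$ of \cite{Med20} has generators $\epsilon \in \M(1,0)$ and $\Delta \in \M(1,2)$, which are cycles of degree $0$, and $\ast \in \M(2,1)$ of degree $1$.
They satisfy
\[
(\epsilon \ot \id)\Delta = \id = (\id \ot \epsilon)\Delta, \qquad
\epsilon \circ \ast = 0, \qquad
\bd(\ast) = \epsilon \ot \id - \id \ot \epsilon.
\]
An \emph{$\M$-bialgebra} is a chain complex with three such maps.
It is in particular a coalgebra over the operad $\UM = \{\M(1,r)\}_{r \geq 0}$.
An operad is \emph{$E_\infty$} if its components are compatibly augmented, with the one of arity $r$ a free $\kk[\sym_r]$-resolution of $\kk$.

The module $\UM(r)$ is spanned by directed graphs with one input, $r$ numbered outputs and no directed loops, whose vertices are generators with numbered ports.
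Read the relations as rules that erase a counit together with the coproduct above it, or that send a graph to zero.
Two rules overlap only when both outputs of a coproduct end in counits, and then they give the same result.
By the diamond lemma the irreducible graphs form a basis: it consists of $\epsilon$ if $r=0$, and of the graphs without counits if $r>0$.
The group $\sym_r$ permutes this basis freely, up to sign, since each output is identified by the ports along a path from the input.

\subsection{Simplicial chains}\label{ss:simplicial}

The normalized chains $\rN(\triangle^n)$ of the standard simplex carry the Alexander--Whitney coproduct
\[
\Delta[v_0,\dots,v_m] = \textstyle\sum_i\, [v_0,\dots,v_i] \ot [v_i,\dots,v_m],
\]
the usual augmentation $\epsilon$, and the join
\[
[v_0,\dots,v_p] \ast [v_{p+1},\dots,v_m] = (-1)^p\, [v_0,\dots,v_m].
\]
The last bracket is alternating in its entries, and zero if one is repeated.
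These maps make $\rN(\triangle^n)$ an $\M$-bialgebra, naturally in $[n]$ \cite[Theorem~4.2]{Med20}.

For a simplicial set $Y$, the complex $\rN(Y)$ is the colimit of the $\rN(\triangle^n)$ over the simplices of $Y$.
The unnormalized complex $\rC(Y)$ is the analogous colimit formed with face maps only.
Colimits of coalgebras over an operad are computed on underlying complexes, so both are $\UM$-coalgebras.
Explicitly, an $n$-simplex $f$ gives a map $f_*$ from $\rN(\triangle^n)$ to either complex, and
\[
\gamma(f) = f_*^{\ot r}\, \gamma[0,\dots,n] \qquad \text{for } \gamma \in \UM(r).
\]
The projection $\rC(Y) \to \rN(Y)$ preserves this structure, and it is a quasi-isomorphism by the normalization theorem.

\section{An \texorpdfstring{$E_\infty$}{E-infinity}-structure on cubical chains}\label{s:cubes}

\subsection{Cubical sets}

Cubical sets are presheaves on the category of sets $\{0,1\}^n$ and maps that insert constant coordinates or delete coordinates.
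The complex $\rN(X)$ of a cubical set is spanned by its cubes modulo the degenerate ones, with
\[
\bd = \textstyle\sum_j (-1)^{j-1} D_j, \qquad D_j = d_j^1 - d_j^0.
\]
For the standard cube, $\rN(\square^n) = J^{\ot n}$ with $J = \rN(\triangle^1)$.
Its basis elements, called \emph{faces}, are the tensors with factors in $\{[0],[01],[1]\}$.

\subsection{Tensor products of bialgebras}

Put $\lambda = \epsilon \ot \id$ and $\rho = \id \ot \epsilon$.
Given $\M$-bialgebras $A$ and $B$, equip $A \ot B$ with the tensor product counit and coproduct, and with the product
\[
\ast \ot \lambda + \rho \ot \ast \ \colon\ (A \ot B)^{\ot 2} \cong A^{\ot 2} \ot B^{\ot 2} \longrightarrow A \ot B.
\]
The counit annihilates this product, whose boundary is
\[
(\lambda - \rho) \ot \lambda + \rho \ot (\lambda - \rho) = \lambda \ot \lambda - \rho \ot \rho.
\]
So $A \ot B$ is an $\M$-bialgebra.
The construction is functorial, has unit $\kk$, and is associative.

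On $J^{\ot n}$ we get the Serre coalgebra and the product $\sum_i \rho^{\ot i-1} \ot \ast \ot \lambda^{\ot n-i}$, which is the product of \cite[\S4.5]{KM22}.
For $a,b \in J$ and $x,y \in J^{\ot n-1}$ it satisfies
\begin{equation}\label{e:product}
(a \ot x) \ast (b \ot y) = \epsilon(x)\, (a \ast b) \ot y + (-1)^{|a|} \epsilon(b)\, a \ot (x \ast y).
\end{equation}

\begin{theorem}[{\cite{KM22}}]\label{t:structure}
The $\M$-bialgebra structure on $\rN(\square^n)$ is natural.
It induces a natural $\UM$-coalgebra structure on the chains of cubical sets, which extends the Serre coalgebra.
\end{theorem}

\begin{proof}
Cubical operators are composites of tensor products of $\id_J$, the two vertex inclusions $\kk \to J$, and $\epsilon \colon J \to \kk$.
These are induced by simplicial operators, so they are bialgebra maps.
Finally, $\rN(X)$ is the colimit of the $\rN(\square^n)$ over the cubes of $X$.
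\end{proof}

As before, $\gamma(c) = c_*^{\ot r}\, \gamma([01]^{\ot n})$ for an $n$-cube $c$.

\section{The Cartan--Serre map}\label{s:cs}

\subsection{The collapse maps}\label{ss:collapse}

We treat simplicial sets and spaces together.
For simplicial sets, let $\gs^n = \triangle^n$ and $\gc^n = (\triangle^1)^{\times n}$, the nerves of the posets $[n]$ and $\{0,1\}^n$.
For spaces, let $\gc^n = [0,1]^n$, and let $\gs^n \subseteq \gc^n$ be the set of weakly decreasing tuples, whose $j$th vertex has $j$ ones followed by zeros.
For $Y$ in either category, $\cU Y$ is the cubical set of maps $\gc^n \to Y$.
If $Y$ is a space, $\rC(Y)$ and $\rN(Y)$ denote its simplicial singular chains.

The \emph{collapse} $\cs \colon \gc^n \to \gs^n$ sends a vertex to its number of initial ones:
\begin{equation}\label{e:vertices}
\cs(0,u) = 0, \qquad \cs(1,u) = 1 + \cs(u).
\end{equation}
For spaces it is the extension $(u_1,\, u_1u_2,\, \dots,\, u_1 \cdots u_n)$, which is affine in each variable.
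So in both categories the identities used below can be checked on vertices.
The \emph{Cartan--Serre map} is
\[
\CS_Y \colon \rC(Y) \to \rN(\cU Y), \qquad f \mapsto f \circ \cs.
\]

Its local version $\CS \colon \rN(\square^n) \to \rN(\triangle^n)$ is the identity for $n=0$.
For $n>0$, regard $\triangle^n$ as a cone with apex $e = [0]$ on the face $\delta_0 \colon \triangle^{n-1} \to \triangle^n$.
Write $\bar z = \delta_0\, \CS(z)$ for $z \in \rN(\square^{n-1})$, and set
\begin{equation}\label{e:cone}
\CS([0] \ot z) = \epsilon(z)\, e, \qquad
\CS([1] \ot z) = \bar z, \qquad
\CS([01] \ot z) = e \ast \bar z.
\end{equation}
In particular $\CS([01]^{\ot n}) = [0,\dots,n]$.
The next lemma identifies $\CS$ with the cellular map induced by $\cs$.
We write $\iota_x$ for the inclusion of a face $x$ of a cube or simplex.

\begin{lemma}\label{l:faces}
For a face $x$ of the cube, either $\CS(x) = 0$ and $\cs \circ \iota_x$ is a degenerate cube, or $\CS(x)$ is a face of the simplex and $\cs \circ \iota_x = \iota_{\CS(x)} \circ \cs$.
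\end{lemma}

\begin{proof}
We induct on $n$ using \eqref{e:vertices}, and put $g = \cs \circ \iota_z$.
For $x = [0] \ot z$ the map $\cs \circ \iota_x$ is constant at $0$, so it is degenerate unless $z$ is a vertex.
For $x = [1] \ot z$ it is $\delta_0 \circ g$.
For $x = [01] \ot z$ it is given by $(0,u) \mapsto 0$ and $(1,u) \mapsto 1 + g(u)$.
This is degenerate if $g$ is, and it equals $\iota_{e \ast \bar z} \circ \cs$ if $g = \iota_{\CS(z)} \circ \cs$.
\end{proof}

\subsection{Normalization and a no-go result}

Let $\mu_i \colon \gc^{n+1} \to \gc^n$ multiply the coordinates $i$ and $i+1$.
A cube $c\mu_i$ is a \emph{connection} in direction $i$, and $\oN(\cU Y)$ is the quotient of $\rN(\cU Y)$ by the span of the connections.
The codegeneracies $\sigma_j \colon \gs^{n+1} \to \gs^n$ satisfy
\begin{equation}\label{e:degeneracies}
\sigma_j \circ \cs = \cs \circ \mu_{j+1} \quad (j<n), \qquad \sigma_n \circ \cs \ \text{ is degenerate}.
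\end{equation}
Hence $\CS_Y$ induces a linear map $\rN(Y) \to \oN(\cU Y)$.
It does not induce one into $\rN(\cU Y)$, since the degenerate triangle $\sigma_0$ of $\triangle^1$ goes to the non-degenerate square $\mu_1$.
The following result, which is not needed later, shows that no other formula avoids the problem.

\begin{proposition}\label{p:no-go}
For $\kk = \mathbb Z$ there is no morphism of differential graded counital coalgebras $\varphi \colon \rN(Y) \to \rN(\cU Y)$ natural in the simplicial set $Y$.
\end{proposition}

\begin{proof}
Taking $Y = \triangle^0$ and $\triangle^1$ shows that $\varphi$ is the identity on vertices and edges.
So $w = \varphi[0,1,2] \in \rN(\cU\triangle^2)$ satisfies
\[
\Delta w = [0] \ot w + [0,1] \ot [1,2] + w \ot [2].
\]
The outer terms force each square $c$ occurring in $w$ to have $c(0,0)=0$ and $c(1,1)=2$.
The coefficient of $[0,1] \ot [1,2]$ in $\Delta c$ is odd if and only if exactly one of $a = c(1,0)$ and $b = c(0,1)$ equals $1$.
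The square $\sigma_j c$ is non-degenerate if and only if $\sigma_j a = \sigma_j b$, so the same condition says that exactly one of $\sigma_0 c$ and $\sigma_1 c$ is non-degenerate.
The coefficients of $\sigma_0 w + \sigma_1 w$ therefore have odd sum.
But $\sigma_0 w = \sigma_1 w = 0$ by naturality.
\end{proof}

\subsection{A suboperad containing the shuffle graphs}

A surjection $\pi \colon \{1,\dots,k\} \to \{1,\dots,r\}$ determines a \emph{shuffle graph} in $\UM(r)$.
Take the left comb of coproducts with $k$ outputs, and form the $j$th output of the graph by multiplying those in $\pi^{-1}(j)$, in increasing order and bracketed from the left.
These graphs generate the suboperad $\UMsh$ of \cite[\S5.5]{KM22}.

For $\gamma \in \UM(r)$, with $r \geq 1$ in the last two formulas, put
\[
s\gamma = (\gamma \ot \id)\Delta, \qquad
t\gamma = (\id^{\ot r-1} \ot \epsilon)\,\gamma, \qquad
h\gamma = (\id^{\ot r-1} \ot \ast)\, s\gamma.
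\]
The relations of $\M$ give
\begin{equation}\label{e:homotopy}
ts = \id, \qquad \bd h + h \bd = st - \id.
\end{equation}

\begin{definition}
Let $\cO$ be the smallest graded suboperad of $\UM$ that contains $\epsilon$ and $\Delta$ and is closed under $h$.
\end{definition}

\begin{proposition}\label{p:operad}
The suboperad $\cO$ is closed under $\bd$, is an $E_\infty$-operad, and contains $\UMsh$.
\end{proposition}

\begin{proof}
The maps $s$ and $t$ are operadic compositions with $\Delta$ and $\epsilon$, so they preserve $\cO$.
The elements of $\cO$ with boundary in $\cO$ form a suboperad containing $\epsilon$ and $\Delta$, and it is closed under $h$ by \eqref{e:homotopy}.
Hence it is all of $\cO$.

By \eqref{e:homotopy} again, $t \colon \cO(r) \to \cO(r-1)$ is a homotopy equivalence, and so is the augmentation $t^r \colon \cO(r) \to \cO(0) = \kk\{\epsilon\}$.
Compositions and $h$ take graphs to graphs up to sign.
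Thus $\cO(r)$ is spanned by an $\sym_r$-stable part of the basis in \S\ref{ss:prop}, and it is a free $\kk[\sym_r]$-module.

The shuffle graph with $k=1$ is the identity.
For $k>1$, let $\gamma$ be the shuffle graph obtained by deleting $k$ from the domain of $\pi$.
Up to sign and relabeling of outputs, the graph of $\pi$ is $s\gamma$ if $k$ is alone in its fiber, and $h\gamma$ otherwise.
By induction it lies in $\cO$.
\end{proof}

\subsection{Preservation of the structure}\label{ss:preservation}

The local form of the comparison is the following.

\begin{theorem}\label{t:local}
The map $\CS \colon \rN(\square^n) \to \rN(\triangle^n)$ is a quasi-isomorphism of $\cO$-coalgebras.
\end{theorem}

We first prove two lemmas, both by induction on $n$ using \eqref{e:cone}.
The case $n=0$ is trivial, and $\delta_0$ is a map of $\M$-bialgebras.
For chains $p$ and $q$ in the image of $\delta_0$, the formulas of \S\ref{ss:simplicial} give
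\begin{gather}
\bd(e \ast p) = p - \epsilon(p)e - e \ast \bd p, \qquad
\Delta(e \ast p) = e \ot (e \ast p) + \textstyle\sum (e \ast p') \ot p'', \label{e:cone1} \\
e \ast e = 0, \qquad e \ast (e \ast p) = 0, \qquad (e \ast p) \ast q = -\, e \ast (p \ast q). \label{e:cone2}
\end{gather}

\begin{lemma}\label{l:coalgebra}
The map $\CS$ commutes with $\epsilon$, $\bd$ and $\Delta$.
\end{lemma}

\begin{proof}
On $[0] \ot z$ this is immediate, and on $[1] \ot z$ it is the induction hypothesis.
On $x = [01] \ot z$ both counits vanish, and
\begin{align*}
\bd x &= [1] \ot z - [0] \ot z - [01] \ot \bd z, \\
\Delta x &= \textstyle\sum (-1)^{|z'|} ([0] \ot z') \ot ([01] \ot z'') + \sum ([01] \ot z') \ot ([1] \ot z'').
\end{align*}
By induction, $\CS$ and $\CS^{\ot 2}$ take these to the right-hand sides of \eqref{e:cone1} with $p = \bar z$.
\end{proof}

Call a pair of faces of the cube \emph{ordered} if, in every coordinate, the first has the factor $[0]$ or the second has the factor $[1]$.

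\begin{lemma}\label{l:product}
The map $\CS$ commutes with $\ast$ on ordered pairs.
\end{lemma}

\begin{proof}
Write the pair as $(a \ot x,\, b \ot y)$, so that $(x,y)$ is ordered, and apply $\CS$ to \eqref{e:product}.

Suppose $a = [0]$.
The second term goes to $\epsilon(b)\,\epsilon(x \ast y)\,e = 0$.
The first goes to $\epsilon(x)\, e \ast \bar y$ if $b = [1]$, and to $0$ otherwise.
By \eqref{e:cone2}, in both cases this equals $\epsilon(x)\, e \ast \CS(b \ot y) = \CS(a \ot x) \ast \CS(b \ot y)$.

Suppose $a \neq [0]$.
Then $b = [1]$ and $a \ast b = 0$, so the product is $(-1)^{|a|}\, a \ot (x \ast y)$.
By induction its image is $\bar x \ast \bar y$ if $a = [1]$, and $-\,e \ast (\bar x \ast \bar y) = (e \ast \bar x) \ast \bar y$ if $a = [01]$.
Again this is $\CS(a \ot x) \ast \CS(b \ot y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
The counits of both complexes are quasi-isomorphisms, so $\CS$ is one too.
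The elements $\gamma \in \UM(r)$ with $\CS^{\ot r} \gamma = \gamma\, \CS$ form a suboperad, which contains $\epsilon$ and $\Delta$ by Lemma~\ref{l:coalgebra}.
It remains to show that if $\gamma$ belongs to it, then so does $h\gamma$.

Let $x$ be a face.
Each term $x' \ot x''$ of $\Delta x$ is an ordered pair, since this is true in $J$.
By naturality $\gamma(x')$ is a combination of tensors of faces of $x'$, and each such face still forms an ordered pair with $x''$.
So the last two factors of every term of $s\gamma(x) = \sum \gamma(x') \ot x''$ are ordered.
As $s\gamma$ belongs to the suboperad, Lemma~\ref{l:product} gives
\[
\CS^{\ot r}\, h\gamma(x)
= (\id^{\ot r-1} \ot \ast)\, \CS^{\ot r+1}\, s\gamma(x)
= h\gamma(\CS\, x). \qedhere
\]
\end{proof}

\subsection{Simplicial sets and spaces}

For the bottom row of \eqref{e:square} we need the following fact about connections.
Versions of its two parts are in \cite{MR21} and \cite{BGJW21}, and we include a proof for the present conventions.

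\begin{lemma}\label{l:connections}
The $\UM$-coalgebra structure descends along $\rN(\cU Y) \to \oN(\cU Y)$, and this projection is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map $m = \sigma_0 \circ \CS \colon J \ot J \to J$ is a coalgebra map by Lemma~\ref{l:coalgebra}.
It also preserves $\ast$.
Indeed, $m(x \ast y)$ and $mx \ast my$ vanish unless $x$ and $y$ are vertices, and then they are multiples of $[01]$ with the same boundary.
So $m_i = \id^{\ot i-1} \ot m \ot \id^{\ot n-i}$ is a bialgebra map, and it kills the top face.
Inspecting the faces of the square shows that $(c\mu_i)_* = c_* m_i$ as maps to $\oN(\cU Y)$.
Hence $\gamma(c\mu_i)$ vanishes in $\oN(\cU Y)^{\ot r}$ for all $\gamma \in \UM(r)$.

Let $F_p \subseteq \rN(\cU Y)$ be spanned by the connections in directions $i \leq p$, and let $w = c\mu_p$.
Then $D_j w \in F_{p-1}$ for $j<p$, while $D_p w = D_{p+1} w = c$ and $D_{j+1} w = (D_j c)\mu_p$ for $j>p$.
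Thus
\[
\bd(c\mu_p) \equiv \textstyle\sum_{j>p} (-1)^j (D_j c)\mu_p \pmod{F_{p-1}},
\]
and each $F_p$ is a subcomplex.
Precomposition with $\mu_p$ preserves degenerate cubes and $F_{p-1}$, so it defines an operator $\kappa$ on $F_p/F_{p-1}$.
The displayed formula, with $w$ in place of $c$, reads $\bd\kappa w = (-1)^{p+1} w - \kappa\bd w$.
So every $F_p/F_{p-1}$ is acyclic, and so is the kernel $\bigcup_p F_p$ of the projection.
\end{proof}

\begin{theorem}\label{t:main}
Let $Y$ be a simplicial set or a space.
All four maps in \eqref{e:square} are natural quasi-isomorphisms of $\cO$-coalgebras, and in particular of $\UMsh$-coalgebras.
These structures extend the Alexander--Whitney and Serre coalgebras.
\end{theorem}

\begin{proof}
Let $f$ be an $n$-simplex of $Y$.
Lemma~\ref{l:faces} says that $(f \circ \cs)_* = \CS_Y \circ f_* \circ \CS$ on $\rN(\square^n)$.
For $\gamma \in \cO(r)$, and also for $\gamma = \bd$ with $r=1$, Theorem~\ref{t:local} gives
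\[
\gamma(\CS_Y f)
= (\CS_Y f_*\, \CS)^{\ot r}\, \gamma([01]^{\ot n})
= (\CS_Y f_*)^{\ot r}\, \gamma[0,\dots,n]
= \CS_Y^{\ot r}\, \gamma(f).
\]
So $\CS_Y$ is a morphism of $\cO$-coalgebras.

That it is a quasi-isomorphism is the classical application of \S\ref{ss:models}, with models $\gs^n$ and $\gc^n$.
The functor $\rC_n$ is $\kk\{\Hom(\gs^n,-)\}$.
The functor $\rN_n(\cU-)$ is a retract of $\kk\{\Hom(\gc^n,-)\}$ through $\prod_i (1 - P_i)$, where $P_i$ precomposes with the map setting the $i$th coordinate to $0$.
Each model $M$ has the contraction $H \colon \gc^1 \times M \to M$ given by $H(u,v) = uv$.
So $\rC(M)$ has the homology of a point, and $c \mapsto H \circ (\id \times c)$ contracts $\rN(\cU M)$ onto a vertex.

The vertical maps are surjective quasi-isomorphisms of $\cO$-coalgebras, by \S\ref{ss:simplicial} and Lemma~\ref{l:connections}.
The bottom map exists by \eqref{e:degeneracies}, and it inherits both properties from the other three.
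\end{proof}

\begin{remark*}
Suppose that the non-degenerate simplices of $Y$ are closed under faces, as in an ordered simplicial complex.
Then they span a subcoalgebra of $\rC(Y)$ isomorphic to $\rN(Y)$.
Restricting $\CS_Y$ gives a quasi-isomorphism of $\cO$-coalgebras $\rN(Y) \to \rN(\cU Y)$, exactly as stated in \cite{KM22}.
\end{remark*}

Let $\cT$ be the triangulation functor, the left adjoint of $\cU$ on simplicial sets, and let $\eta$ be the unit of the adjunction.

\begin{corollary}\label{c:zigzag}
For every cubical set $X$ there are natural quasi-isomorphisms of $\cO$-coalgebras
\[
\rN(X) \xrightarrow{\ \eta_*\ } \rN(\cU\cT X) \longrightarrow \oN(\cU\cT X) \longleftarrow \rN(\cT X).
\]
\end{corollary}

\begin{proof}
Only the quasi-isomorphism property of $\eta_*$ remains to be checked.
The Eilenberg--Zilber map $\EZ \colon \rN(X) \to \rN(\cT X)$ sends an $n$-cube to the signed sum of its $n!$ simplices.
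It is a quasi-isomorphism because $|\cT X|$ is a subdivision of $|X|$.
Let $E_Y \colon \rN(\cU Y) \to \rN(\cT\cU Y) \to \rN(Y)$ be $\EZ$ followed by the counit of the adjunction.
The collapse is injective on just one of the $n!$ simplices, the one that raises the coordinates in order.
So $E_Y \circ \CS_Y$ is the projection $\rC(Y) \to \rN(Y)$, and $E_Y$ is a quasi-isomorphism.
The triangle identity gives $E_{\cT X} \circ \eta_* = \EZ$, which proves the claim.
\end{proof}

\begin{corollary}\label{c:spaces}
For every space, the Cartan--Serre map from simplicial to cubical singular chains is a quasi-isomorphism of $\cO$-coalgebras, with the normalizations of either row of \eqref{e:square}.
\end{corollary}

\begin{proof}
This is Theorem~\ref{t:main} for spaces.
\end{proof}

\section{Future work}\label{s:future}

The operations respected by $\CS$ form a suboperad that contains $\cO$.
By an example in \cite[\S5.4]{KM22}, it is not all of $\UM$.
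It would be interesting to describe it in terms of graphs.

\end{document}
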